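\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\pr}{pr}
\newcommand{\kk}{\Bbbk}
\newcommand{\fm}{\mathfrak m}
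\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\VV}{\mathbb V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bG}{\mathbf\Gamma}
\newcommand{\fe}{\mathbf e}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\begin{document}

\title{The multiplicity sequence of non-degenerate ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, in terms of mixed volumes of virtual polyhedra, the multiplicity sequence of an ideal generated by a non-degenerate linear system on an affine toric variety. The formula applies to monomial ideals and to any number of general polynomials with prescribed supports, and it is a sharp lexicographic lower bound for every ideal. For monomial ideals we also give a subtraction-free formula, which shows that the expression conjectured by Achilles and Manaresi is always a lower bound. Lastly, we treat Jacobian ideals of Newton non-degenerate polynomials.
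\end{abstract}

\maketitle

\section{Introduction}

Achilles and Manaresi \cite{AM97} attached to each ideal $I$ of a $d$-dimensional Noetherian local ring $(R,\fm)$ the \emph{multiplicity sequence} $c_0(I),\ldots,c_d(I)$, formed by the leading Hilbert coefficients of $\gr_\fm(\gr_I(R))$. For analytic germs its terms are the Segre numbers of Gaffney and Gassler \cite{AR,GG}. Much of its interest comes from the fact that it detects integral dependence \cite{Ci,GG,PTUV}, as the Hilbert-Samuel multiplicity does for $\fm$-primary ideals by a theorem of Rees \cite{Re}.

Convex-geometric formulas for these invariants go back to Teissier's formula for the multiplicity of an $\fm$-primary monomial ideal \cite{Te}; see \cite{KK} for toric rings. Jeffries and Monta\~no computed $c_0$ of a monomial ideal \cite{JM}, and Aluffi computed the Segre class of a monomial scheme \cite{Al}. Recently Das, Monta\~no, and Sivakumar expressed the whole multiplicity sequence of a monomial ideal in a polynomial ring through mixed volumes \cite[Theorem 4.11]{DMS}. Their theorem carries over to ideals with monomial integral closure, which are the Newton non-degenerate ideals of Saia \cite{Sa}. Outside this class the Newton polyhedron no longer determines the multiplicity sequence, even for two polynomials in two variables with general coefficients.

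Our main result is a formula for the multiplicity sequence in which the Newton polyhedron is replaced by a sequence of virtual polyhedra; see Theorem~\ref{thm:main}. It holds in every pointed affine semigroup ring, normal or not, over any field. It covers monomial ideals, ideals generated by any number of general polynomials with arbitrary supports, and ideals whose generators have linearly related coefficients. For an arbitrary ideal, the same expression is a lexicographic lower bound. The case of $d$ polynomials with an isolated common zero in affine space is the local form of Bernstein's theorem; see \cite{Mo}. We use Khovanskii's method of toric modifications \cite{Kh}, and our virtual polyhedra are local versions of those used by Esterov \cite{Es} and by Kaveh, Khovanskii, and Spink \cite{KKS} for complete intersections in a torus.

The lower bound rests on the identity $e(I+\fm^N)=\sum_i c_i(I)N^i$ for $N\gg0$, which we prove in every Noetherian local ring; see Theorem~\ref{thm:trunc}. It is an analogue for ideals of the L\^e-Iomdine formulas \cite{Ma}, and we have not found it in the literature.

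A volume formula for the multiplicity sequence of a monomial ideal was conjectured in \cite{AM22} and disproved in \cite{DMS}. We show that the volumes appearing in the conjecture are nevertheless the right ones, by writing each $c_i(I)$ as a sum of them; see Theorem~\ref{thm:positive}. This refines the formula of \cite{DMS} facet by facet. It also shows that the conjectured equality always holds as an inequality; see Theorem~\ref{thm:AM}.

Finally, Eyral, Oleksik, and R\'o\.zycki \cite{EOR} computed the L\^e numbers of a Newton non-degenerate function with respect to the given coordinates, when these numbers exist. We adapt their strategy to compute the multiplicity sequence of the Jacobian ideal, that is, the L\^e numbers with respect to generic coordinates; see Theorem~\ref{thm:jac}.

\section{Algebraic preliminaries}

In this section $(R,\fm)$ is a Noetherian local ring of dimension $d>0$ and $I\subseteq\fm$ is an ideal. We write $\lambda$ for length, $e$ for Hilbert-Samuel multiplicity, and $\VV(I)$ for the zero locus of $I$.

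\subsection{The multiplicity sequence and polar cycles}

Let $T=\gr_\fm(\gr_I(R))$, with components
\[
T_{u,v}=(\fm^vI^u+I^{u+1})/(\fm^{v+1}I^u+I^{u+1}).
\]

\begin{definition}[\cite{AM97}]
The \emph{multiplicity sequence} of $I$ is defined by
\begin{equation}\label{eq:def}
\sum_{u'\ls u,\ v'\ls v}\lambda(T_{u',v'})=\sum_{i=0}^d\frac{c_i(I)}{(d-i)!\,i!}\,u^{d-i}v^i+(\text{terms of degree}<d)\qquad(u,v\gg0).
\end{equation}
\end{definition}

This is the indexing of \cite{AM97,DMS}. For a cycle $\alpha=\sum n_{\mathfrak p}[R/\mathfrak p]$ of pure dimension we set $e(\alpha)=\sum n_{\mathfrak p}\,e(R/\mathfrak p)$. We need the length formula for the multiplicity sequence, which we state in terms of cycles.

\begin{theorem}[{\cite[Theorem 4.1]{AM97}, \cite[Proposition 2.1]{PTUV}}]\label{thm:length}
Let $R$ be the local ring of a closed point of an irreducible variety over an algebraically closed field. Let $I\neq0$, and let $g_1,\ldots,g_d$ be general linear combinations of generators of $I$. Starting from $\alpha_0=[R]$, write
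\[
\dv(g_k)\cdot\alpha_{k-1}=\alpha_k+\beta_k\qquad(1\ls k\ls d),
\]
where $\beta_k$ is the part supported in $\VV(I)$. Then $c_d(I)=0$ and $c_{d-k}(I)=e(\beta_k)$.
\end{theorem}

The numbers $e(\alpha_k)$ and $e(\alpha_k+\beta_k)$ are the polar and polar-Segre multiplicities of \cite{CPU}. We will compute them separately.

\subsection{Reduction to $\fm$-primary ideals}

The Artin-Rees lemma, applied to $IR[It]\subseteq R[It]$ and the ideal $\fm R[It]$, gives an integer $r\gs1$ such that
\begin{equation}\label{eq:AR}
I^{u+1}\cap\fm^vI^u\subseteq\fm^{v-r}I^{u+1}\qquad\text{for all }u\gs0,\ v\gs r.
\end{equation}

\begin{theorem}\label{thm:trunc}
For every $N\gs r$ we have $e(I+\fm^N)=\sum_{i=0}^dc_i(I)N^i$.
\end{theorem}

\begin{proof}
Set $K=I+\fm^N$. We first show, by induction on $u$, that $I^u\cap K^n=I^uK^{n-u}$ for $0\ls u\ls n$. Suppose this holds for some $u<n$. Since $K^{n-u}=\fm^{N(n-u)}+IK^{n-u-1}$, we get
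\[
I^{u+1}\cap K^n=\bigl(I^{u+1}\cap\fm^{N(n-u)}I^u\bigr)+I^{u+1}K^{n-u-1}.
\]
By \eqref{eq:AR} the first summand lies in $\fm^{N(n-u-1)}I^{u+1}$, and hence in the second. This completes the induction. Filtering $R/K^n$ by the images of the powers of $I$ now gives
\begin{equation}\label{eq:colength}
\lambda(R/K^n)=\sum_{u=0}^{n-1}\lambda\left(\frac{I^u}{\fm^{N(n-u)}I^u+I^{u+1}}\right)=\sum_{Nu+v<Nn}\lambda(T_{u,v}).
\end{equation}

The algebra $T$ is standard bigraded over $R/\fm$. Passing to an initial ideal and taking a Stanley decomposition, we write its Hilbert series $\sum\lambda(T_{u,v})\xi^u\zeta^v$ as a finite sum of terms
\[
\xi^a\zeta^b(1-\xi)^{-p}(1-\zeta)^{-q}.
\]
Such a term contributes to \eqref{eq:def} a polynomial with leading form $u^pv^q/(p!\,q!)$. Thus $p+q\ls d$ for all terms, and exactly $c_i(I)$ of them have $(p,q)=(d-i,i)$. The same term contributes to \eqref{eq:colength} the number of $(y,z)\in\ZZ_{\gs0}^p\times\ZZ_{\gs0}^q$ with $N(|y|+a)+|z|+b<Nn$, where $|\cdot|$ is the sum of the coordinates. This number is asymptotic to $N^qn^{p+q}/(p+q)!$. Multiplying \eqref{eq:colength} by $d!/n^d$ and letting $n\to\infty$ finishes the proof.
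\end{proof}

\begin{remark}
Theorem~\ref{thm:trunc} reduces the integral dependence criterion of \cite{PTUV} to that of Rees; a different new proof is in \cite{CC}. Indeed, let $R$ be formally equidimensional and let $J\subseteq I$ have the same multiplicity sequence. Then $e(J+\fm^N)=e(I+\fm^N)$ for $N\gg0$, so \cite{Re} gives $I\subseteq\bigcap_N\overline{J+\fm^N}=\overline J$.
\end{remark}

\section{Convex-geometric preliminaries}\label{s:convex}

Let $S\subset\ZZ^d$ be a finitely generated monoid that generates $\ZZ^d$ as a group and whose cone $C=\RR_{\gs0}S$ is pointed. Let $\sigma$ be the dual cone of $C$, and $\sigma^\circ$ its interior.

A \emph{Newton polyhedron} is a set $P=\conv(A)+C$ with $A\subset\ZZ^d$ finite and nonempty. For $w\in\sigma$, let $h_P(w)$ be the minimum of $w$ on $P$, and let $P^w$ be the face where it is attained. This face is bounded when $w\in\sigma^\circ$. A \emph{virtual polyhedron} is a formal difference $P-Q$ of Newton polyhedra, which we identify with its support function $h_P-h_Q$.

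For a primitive $w\in\sigma^\circ\cap\ZZ^d$, let $\MV_w$ denote the mixed volume of $d-1$ polytopes parallel to $w^\perp$. We normalize it to be $1$ on $d-1$ copies of a unimodular simplex of the lattice $w^\perp\cap\ZZ^d$. If $d=1$, it is the constant $1$.

\begin{definition}
For Newton polyhedra $P_0,\ldots,P_{d-1}$ we set
\[
\langle P_0\mid P_1,\ldots,P_{d-1}\rangle=\sum_{w\in\sigma^\circ\cap\ZZ^d\text{ primitive}}h_{P_0}(w)\,\MV_w(P_1^w,\ldots,P_{d-1}^w).
\]
\end{definition}

Only the normals of the bounded facets of $P_1+\cdots+P_{d-1}$ contribute, so the sum is finite. It is Minkowski additive in each argument, and we extend it multilinearly to virtual polyhedra. The notation $P[i]$ stands for $i$ copies of $P$.

Let $\kk$ be a field. For $0\ne f=\sum f_ax^a\in\kk[S]$ and $w\in\sigma$, let $\ord_wf$ be the minimum of $w$ on the support of $f$, and let $\ini_wf$ be the sum of the terms where it is attained. We put $\ord_w0=\infty$. A \emph{linear system} is a nonzero finite-dimensional subspace $V\subset\kk[S]$ whose elements have no constant term. For $c\in\RR$ we set
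\[
V_{w,c}=\Span\{\ini_wf\mid f\in V,\ \ord_wf\ls c\}.
\]
Its dimension equals the codimension in $V$ of $\{f\in V\mid\ord_wf>c\}$. We write $\cZ(U)$ for the common zero set of $U\subseteq\kk[S]$ in the torus $\TT=(\overline\kk^{\,*})^d$, and we agree that $\codim\emptyset=\infty$.

\begin{definition}\label{def:nd}
Let $\bG=(\Gamma_1,\ldots,\Gamma_s)$ be virtual polyhedra whose support functions satisfy $h_1\ls\cdots\ls h_s$ on $\sigma$. A linear system $V$ is \emph{non-degenerate of type $\bG$} if
\begin{equation}\label{eq:nd}
\dim V_{w,c}\ \ls\ \#\{j\mid h_j(w)\ls c\}\ \ls\ \codim\cZ(V_{w,c})\qquad\text{for all }w\in\sigma^\circ,\ c\in\RR.
\end{equation}
\end{definition}

No smoothness is required. The next proposition gives three sources of such systems. The hypothesis in (1) is Saia's \cite{Sa} (see \cite{ADS} for toric varieties), the one in (2) is a weak form of Khovanskii's \cite{Kh}, and the construction in (3) is that of \cite{Es,KKS}.

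\begin{proposition}\label{p:types}
Let $V$ be a linear system, let $A$ be the union of the supports of its elements, and set $P_0=C$.
\begin{enumerate}
\item Let $\Gamma=\conv(A)+C$. Suppose that $\cZ(V_{w,h_\Gamma(w)})=\emptyset$ for all $w\in\sigma^\circ$, as happens when $V$ is spanned by monomials. Then $V$ is non-degenerate of type $(\Gamma[s])$ for every $s\gs\dim V$.

\item Let $V$ be spanned by nonzero $f_1,\ldots,f_s$ with Newton polyhedra $Q_1,\ldots,Q_s$, and set
\[
P_k=\conv\Bigl(\bigcup_{|B|=k}\ \sum_{j\in B}Q_j\Bigr),\qquad\Gamma_k=P_k-P_{k-1}.
\]
If $\codim\cZ(\ini_wf_j\mid j\in B)\gs|B|$ for all $w\in\sigma^\circ$ and $B\subseteq\{1,\ldots,s\}$, then $V$ is non-degenerate of type $(\Gamma_1,\ldots,\Gamma_s)$. This holds when the $f_j$ have fixed supports and general coefficients.

\item Let $s=\dim V$. Call $B\subseteq A$ independent if the functionals $f\mapsto f_a$, $a\in B$, are linearly independent on $V$, and set
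\[
P_k=\conv\Bigl\{\sum_{a\in B}a\ \Big|\ B\text{ independent},\ |B|=k\Bigr\}+C,\qquad\Gamma_k=P_k-P_{k-1}.
\]
For general $t=(t_a)_{a\in A}$, the system $V_t=\{\sum t_af_ax^a\mid f\in V\}$ is non-degenerate of type $(\Gamma_1,\ldots,\Gamma_s)$.
\end{enumerate}
In {\rm(2)} and {\rm(3)} the general parameters may also be taken to be indeterminates over $\kk$.
\end{proposition}

\begin{proof}
(1): If $c<h_\Gamma(w)$, all three terms of \eqref{eq:nd} vanish. Otherwise the middle one is $s$ and the last one is $\infty$.

(2): Here $h_k(w)$ is the $k$-th smallest of the numbers $\ord_wf_j$. So the middle term of \eqref{eq:nd} is $|B|$, where $B=\{j\mid\ord_wf_j\ls c\}$. The $f_j$ with $j\in B$ span $V$ modulo elements of order greater than $c$, and their initial forms lie in $V_{w,c}$. This gives the two inequalities.

For fixed $x\in\TT$, the equations $\ini_wf_j(x)=0$, $j\in B$, are $|B|$ independent linear conditions on the coefficients. Hence the incidence variety of pairs $(x,\text{coefficients})$ has codimension $|B|$, and its general and generic fibers over the space of coefficients have codimension at least $|B|$ in $\TT$. As $w$ and $B$ vary, only finitely many such varieties occur.

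(3): The functionals $f\mapsto f_a$ with $w\cdot a\ls c$ span a space of dimension $\dim V_{w,c}$. So the $j$-th smallest $w$-weight in an independent set is at least $\min\{c\mid\dim V_{w,c}\gs j\}$, and the greedy choice attains all these bounds. It follows that $h_j(w)$ equals this minimum. Since $(V_t)_{w,c}=(V_{w,c})_t$, the first inequality of \eqref{eq:nd} is an equality for $V_t$. The vanishing of $(V_{w,c})_t$ at a fixed $x\in\TT$ imposes $\dim V_{w,c}$ independent linear conditions on $t$, and we conclude as in (2).
\end{proof}

\section{Formula for the multiplicity sequence}\label{s:main}

We keep the notation of Section~\ref{s:convex}. Let $X=\Spec\kk[S]$, let $o$ be its torus-fixed point, and let $(R,\fm)$ be the local ring of $X$ at $o$. Fix a finite set $A_0$ of nonzero generators of $S$, so that $\Delta=\conv(A_0)+C$ is the Newton polyhedron of $\fm$.

In the three lemmas below, $\kk$ is algebraically closed, $V$ is non-degenerate of type $(\Gamma_1,\ldots,\Gamma_s)$, and $I=VR$. Taking $c\gg0$ in \eqref{eq:nd} shows that $n:=\dim V\ls s$. We set $\Gamma_0=\Delta$ and $h_0=h_\Delta$.

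Write each $\Gamma_j$ as a difference of Newton polyhedra. Let $A\subset\ZZ^d$ be a finite set containing their vertices, the set $A_0$, and the supports of the elements of $V$. Choose a smooth fan $\Sigma$ with support $\sigma$ such that each $a-a'$, with $a,a'\in A$, is nonnegative or nonpositive on each cone. It defines a smooth toric variety $Y$ and a proper morphism $\pi:Y\to X$ that is the identity on $\TT$.

Let $D_w$ be the prime divisor of the ray with primitive generator $w$, and set
\[
H_j=\sum_wh_j(w)D_w\qquad(0\ls j\ls s).
\]
Then $\fm\mathcal O_Y=\mathcal O_Y(-H_0)$. Thus $E=\pi^{-1}(o)$ is the union of the divisors $D_w$ with $w\in\sigma^\circ$, and these are complete. It is also the union of the orbits whose cones have relative interior in $\sigma^\circ$.

Choose general $g_1,g_2,\ldots\in V$, and then general $\ell_1,\ldots,\ell_d\in\Span\{x^a\mid a\in A_0\}$. For $0\ls k\ls s$ and $0\ls i\ls d$, let $Z_{k,i}$ be the scheme-theoretic closure in $Y$ of the subscheme of $\TT$ defined by $g_1,\ldots,g_k,\ell_1,\ldots,\ell_i$.

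\begin{lemma}\label{l:local}
After replacing $X$ by an open neighborhood of $o$, and $Y$ by its preimage, the following hold.
\begin{enumerate}
\item For each orbit $O\subseteq E$, the set $Z_{k,i}\cap O$ has codimension at least $k+i$ in $O$.
\item $Z_{k,i}$ is empty or of pure dimension $d-k-i$.
\item The intersections below are proper, and there are equalities of cycles
\begin{align*}
\dv(g_k)\cdot[Z_{k-1,i}]&=H_k\cdot[Z_{k-1,i}]+[Z_{k,i}]&&(k\gs1),\\
\dv(\ell_i)\cdot[Z_{k,i-1}]&=H_0\cdot[Z_{k,i-1}]+[Z_{k,i}]&&(i\gs1).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a maximal cone $\tau\in\Sigma$, with chart $Y_\tau=\Spec\kk[y_1,\ldots,y_d]$. The set $A$ is totally ordered by declaring $a\preceq b$ when $b-a$ is nonnegative on $\tau$. The smallest exponent of a nonzero element of $V$ takes exactly $n$ values $b_1\prec\cdots\prec b_n$. As the $g_j$ are general, the leading principal minors of the matrix of coefficients of $x^{b_1},\ldots,x^{b_n}$ in $g_1,\ldots,g_n$ are nonzero. Gaussian elimination therefore gives elements
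\[
\varphi_k\in g_k+\Span(g_1,\ldots,g_{k-1})\qquad(1\ls k\ls s)
\]
such that $\varphi_k$ has smallest exponent $b_k$ for $k\ls n$, and $\varphi_k=0$ for $k>n$.

Let $w\in\tau\cap\sigma^\circ$ and put $\eta_k(w)=\ord_w\varphi_k$, which is $w\cdot b_k$ for $k\ls n$. The forms $\ini_w\varphi_k$, $k\ls n$, have distinct smallest exponents, so they are linearly independent. Hence those with $\eta_k(w)\ls c$ form a basis of $V_{w,c}$. The first inequality of \eqref{eq:nd} now gives $h_k(w)\ls\eta_k(w)$, and by continuity this holds on all of $\tau$.

Write $h_k(w)=w\cdot a_k$ on $\tau$, with $a_k\in\ZZ^d$. Then $x^{a_k}$ is an equation of $H_k$ on $Y_\tau$, and the functions
\[
z_k=x^{-a_k}\varphi_k\qquad\text{and}\qquad u_j=x^{-a_0}\ell_j
\]
are regular on $Y_\tau$. On $\TT$, the functions $z_1,\ldots,z_k,u_1,\ldots,u_i$ generate the ideal of $Z_{k,i}$.

Let $O\subseteq E\cap Y_\tau$ be an orbit, and fix $w$ in the relative interior of its cone. If $h_j(w)=\eta_j(w)$, then $z_j|_O$ pulls back to $x^{-a_j}\ini_w\varphi_j$ under the quotient map $\TT\to O$. We claim that the zero set of $z_1,\ldots,z_k$ in $O$ has codimension at least $k$. We may assume $k\gs1$.

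Suppose first that $h_j(w)<\eta_j(w)$ for some $j\ls k$. Take the smallest such $j$ and set $c=h_j(w)$. Then $V_{w,c}$ is spanned by some of the forms $\ini_w\varphi_1,\ldots,\ini_w\varphi_{j-1}$, whereas $\codim\cZ(V_{w,c})\gs j$ by \eqref{eq:nd}. By Krull's height theorem $\cZ(V_{w,c})$ is empty. So $z_1,\ldots,z_{j-1}$ have no common zero in $O$.

Suppose now that $h_j(w)=\eta_j(w)$ for all $j\ls k$, and set $c=\eta_k(w)$. Write $V_{w,c}=U\oplus W$, where $U=V_{w,c'}$ for $c'$ slightly smaller than $c$, and $W$ consists of the forms of weight $c$. With $m=\dim U$, the forms $\ini_w\varphi_1,\ldots,\ini_w\varphi_k$ span $U\oplus L$, where $L$ has dimension $k-m$ and is the image in $W$ of
\[
\{f\in\Span(g_1,\ldots,g_k)\mid\ord_wf\gs c\}.
\]
The rational map of Grassmannians sending $\Span(g_1,\ldots,g_k)$ to $L$ is dominant, as one sees by lifting bases of $U$ and of any given $L$ to $V$. So $L$ is a general subspace of $W$. Since $W$ has no base points outside $\cZ(W)$, we obtain from \eqref{eq:nd} that
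\[
\codim\bigl(\cZ(U+L)\setminus\cZ(W)\bigr)\gs\codim\cZ(U)+k-m\gs k.
\]
The rest of $\cZ(U+L)$ is $\cZ(V_{w,c})$, which has codimension at least $\dim V_{w,c}\gs k$. This proves the claim. Only finitely many generality conditions were used, as $\Sigma$ is finite.

The $u_j$ are general members of a space of functions that contains $1$, because $a_0\in A_0$. Hence the zero set of $z_1,\ldots,z_k,u_1,\ldots,u_i$ in $O$ has codimension at least $k+i$. It contains $Z_{k,i}\cap O$, so (1) holds.

Let $p$ be a closed point of this zero set. Near $p$ the orbit $O$ is defined by the coordinates $y_j$ that vanish at $p$. By the codimension bound, these coordinates together with $z_1,\ldots,z_k,u_1,\ldots,u_i$ form a regular sequence, in any order, in the regular local ring $\mathcal O_{Y,p}$. So $y_1\cdots y_d$ is a nonzerodivisor modulo $(z_1,\ldots,z_k,u_1,\ldots,u_i)$, and this regular sequence generates the ideal of $Z_{k,i}$ near $p$. This gives (2) near $E$. Statement (3) also holds near $E$, because $g_k=x^{a_k}z_k$ on $Z_{k-1,i}$ and $\ell_i=x^{a_0}u_i$. As $\pi$ is proper, every neighborhood of $E$ contains the preimage of a neighborhood of $o$.
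\end{proof}

From now on $X$ and $Y$ are shrunk as in Lemma~\ref{l:local}.

\begin{lemma}\label{l:degree}
Let $0\ls j,k\ls s$ and $k+i=d-1$. The part of the zero-cycle $H_j\cdot[Z_{k,i}]$ supported on $E$ has degree $\langle\Gamma_j\mid\Gamma_1,\ldots,\Gamma_k,\Delta[i]\rangle$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:local}(1), the curve $Z_{k,i}$ meets $E$ only in orbits of dimension $d-1$. Each of these lies on a single $D_w$, and $w\in\sigma^\circ$. So the degree in question is
\[
\sum_{w\in\sigma^\circ}h_j(w)\deg\bigl(D_w\cdot[Z_{k,i}]\bigr),
\]
where $w$ runs over primitive generators of rays of $\Sigma$. By Lemma~\ref{l:local}(3), the cycle $[Z_{k,i}]$ is rationally equivalent to $(-H_1)\cdots(-H_k)(-H_0)^i\cdot[Y]$. By \cite[\S2.4]{Fu98}, $\deg(D_w\cdot[Z_{k,i}])$ is then the intersection number of these $d-1$ divisor classes on the complete toric variety $D_w$.

Let $P$ be a Newton polyhedron with vertices in $A$. The divisor $-\sum_vh_P(v)D_v$ restricts on $D_w$ to a globally generated line bundle whose polytope is a translate of $P^w$. Intersection numbers of such bundles are the normalized mixed volumes of their polytopes \cite[\S5.4]{Fu93}. By multilinearity,
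\[
\deg\bigl(D_w\cdot[Z_{k,i}]\bigr)=\MV_w\bigl(\Gamma_1^w,\ldots,\Gamma_k^w,\Delta^w[i]\bigr).
\]
Finally, a primitive $w\in\sigma^\circ$ that is not on a ray lies in the relative interior of a cone of dimension at least two. All the faces $P^w$ are then orthogonal to that cone, and their mixed volumes vanish.
\end{proof}

Next we identify the cycles $\alpha_k$ of Theorem~\ref{thm:length}. Cycles on $X$ are regarded as germs at $o$.

\begin{lemma}\label{l:polar}
If $s\ls k\ls d$, then $\alpha_k=0$. If $k<s$ and $k+i\ls d-1$, then
\[
\dv(\ell_i)\cdots\dv(\ell_1)\cdot\alpha_k=\pi_*[Z_{k,i}].
\]
\end{lemma}

\begin{proof}
The components of $\alpha_k$ lie in $\VV(g_1,\ldots,g_k)$ but not in $\VV(I)$. Since $g_1,\ldots,g_s$ span $V$, the first statement follows.

For the second, let $i=0$ and use induction on $k$, the case $k=0$ being clear. The system $V$ has no base points outside $\VV(I)$. So the zero set of $g_1,\ldots,g_k$ in $(X\setminus\TT)\setminus\VV(I)$ has dimension at most $d-1-k$, and every component of $\alpha_k$ meets $\TT$. By induction and Lemma~\ref{l:local}(3), the components of $\alpha_k+\beta_k$ that meet $\TT$ form the cycle $\pi_*[Z_{k,0}]$. None of them lies in $\VV(I)$, because $\VV(I)\cap\TT=Z_{s,0}\cap\TT$ has dimension at most $d-s<d-k$. Hence $\alpha_k=\pi_*[Z_{k,0}]$.

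Now use induction on $i$. The cycle $H_0\cdot[Z_{k,i-1}]$ is supported on $E$ and has dimension $d-k-i\gs1$, so its push-forward is zero. The projection formula and Lemma~\ref{l:local}(3) give $\dv(\ell_i)\cdot\pi_*[Z_{k,i-1}]=\pi_*[Z_{k,i}]$.
\end{proof}

For a sequence $\bG=(\Gamma_1,\ldots,\Gamma_s)$ and $0\ls i\ls d-1$, put $k=d-i$ and define
\[
\gamma_i(\bG)=\begin{cases}
\langle\Gamma_k\mid\Gamma_1,\ldots,\Gamma_{k-1},\Delta[i]\rangle-\langle\Delta\mid\Gamma_1,\ldots,\Gamma_k,\Delta[i-1]\rangle&\text{if }k<\min\{s,d\},\\
\langle\Gamma_k\mid\Gamma_1,\ldots,\Gamma_{k-1},\Delta[i]\rangle&\text{if }k=\min\{s,d\},\\
0&\text{if }k>s.
\end{cases}
\]
We can now prove the main theorem. Every nonzero proper ideal $I$ of $R$ is generated by a linear system, and it has $c_d(I)=0$.

\begin{theorem}\label{thm:main}
Let $\kk$ be any field, let $V\subset\kk[S]$ be a linear system, and let $I=VR$.
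\begin{enumerate}
\item If $V$ is non-degenerate of type $\bG$, then $c_i(I)=\gamma_i(\bG)$ for every $0\ls i\ls d-1$.
\item Let $V$ be arbitrary, and let $\bG$ be the sequence constructed in part {\rm(2)} or part {\rm(3)} of Proposition~\ref{p:types}. Then
\[
\bigl(c_{d-1}(I),\ldots,c_0(I)\bigr)\gs_{\rm lex}\bigl(\gamma_{d-1}(\bG),\ldots,\gamma_0(\bG)\bigr).
\]
Equality holds for general coefficients in the first case, and for $V_t$ with $t$ general in the second.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): The formation of $\gr_\fm(\gr_I(R))$ and of the spaces $V_{w,c}$ commutes with field extensions, so we may assume $\kk=\overline\kk$. Put $k=d-i$. If $k>s$, then $\alpha_{k-1}=0$ by Lemma~\ref{l:polar}, and $c_i(I)=0$.

Let $k\ls s$. The $\ell_j$ were chosen after the $g_j$, so $\ell_1,\ldots,\ell_i$ generate a reduction of $\fm$ on each component of the $i$-dimensional cycle $\alpha_k+\beta_k$. The multiplicity of such a component is therefore the coefficient of $[o]$ in its intersection with $\dv(\ell_1),\ldots,\dv(\ell_i)$. Proper intersections with Cartier divisors commute. So, by Lemma~\ref{l:polar} and Lemma~\ref{l:local}(3), $e(\alpha_k+\beta_k)$ is the coefficient of $[o]$ in
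\[
\dv(g_k)\cdot\pi_*[Z_{k-1,i}]=\pi_*\bigl(H_k\cdot[Z_{k-1,i}]+[Z_{k,i}]\bigr).
\]
The scheme $Z_{k,i}$ does not meet $E$, by Lemma~\ref{l:local}(1). Thus Lemma~\ref{l:degree} gives
\[
e(\alpha_k)+e(\beta_k)=\langle\Gamma_k\mid\Gamma_1,\ldots,\Gamma_{k-1},\Delta[i]\rangle.
\]
If $k=s$, then $\alpha_k=0$ by Lemma~\ref{l:polar}. If $k=d$, then $\alpha_k=0$ because $o\in\VV(I)$. In the remaining cases $i\gs1$, and $e(\alpha_k)$ is the coefficient of $[o]$ in
\[
\dv(\ell_i)\cdot\pi_*[Z_{k,i-1}]=\pi_*\bigl(H_0\cdot[Z_{k,i-1}]+[Z_{k,i}]\bigr).
\]
By Lemma~\ref{l:degree}, this coefficient is $\langle\Delta\mid\Gamma_1,\ldots,\Gamma_k,\Delta[i-1]\rangle$. The formula now follows from Theorem~\ref{thm:length}.

(2): Replace the coefficients of the $f_j$, respectively the parameters $t_a$, by indeterminates. This gives an ideal $I'$ in the corresponding ring $R'$ over a rational function field. By Proposition~\ref{p:types} and part (1), $c_i(I')=\gamma_i(\bG)$, and the same holds for general values of the parameters.

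Fix $N,n\gs1$. The image of $(I'+\fm^NR')^n$ in $R'/\fm^{Nn}R'$ is spanned by products of generators and monomials. Their coordinates in the monomial basis are polynomials in the parameters, and they specialize to a spanning set of the image of $(I+\fm^N)^n$ in $R/\fm^{Nn}$. The rank of a matrix cannot increase under specialization, so
\[
\lambda\bigl(R/(I+\fm^N)^n\bigr)\gs\lambda\bigl(R'/(I'+\fm^NR')^n\bigr).
\]
Letting $n\to\infty$ and applying Theorem~\ref{thm:trunc} to both ideals, we get $\sum c_i(I)N^i\gs\sum\gamma_i(\bG)N^i$ for all $N\gg0$. This is the lexicographic inequality.
\end{proof}

Taking $s>d$ in Proposition~\ref{p:types}(1) gives the case of monomial ideals.

\begin{corollary}\label{c:toric}
Let $I\subsetneq R$ be a nonzero monomial ideal or, more generally, an ideal generated by a system as in Proposition~\ref{p:types}{\rm(1)}. Let $\Gamma$ be its Newton polyhedron. Then $c_0(I)=\langle\Gamma\mid\Gamma[d-1]\rangle$, and
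\[
c_i(I)=\langle\Gamma\mid\Gamma[d-i-1],\Delta[i]\rangle-\langle\Delta\mid\Gamma[d-i],\Delta[i-1]\rangle\qquad(1\ls i\ls d-1).
\]
\end{corollary}

\begin{remark}
The number $\langle\Gamma\mid\Gamma[d-1]\rangle$ is $d!$ times the total volume of the pyramids with apex $0$ over the bounded facets of $\Gamma$, in agreement with \cite{JM}. The setting of \cite[Theorem 4.11]{DMS} is the case of Corollary~\ref{c:toric} in which $S=\ZZ_{\gs0}^d$ and $I$ is monomial.
\end{remark}

\begin{example}
Let $S=\ZZ_{\gs0}^2$ and $I=(f_1,f_2)$, where $f_1=x_1^3+x_1^2x_2$ and $f_2=x_1x_2^3$. Proposition~\ref{p:types}(2) applies. The polyhedron $\Gamma_1$ has vertices $(3,0)$, $(2,1)$, and $(1,3)$. Its two bounded edges have lattice length one and normals $(1,1)$ and $(2,1)$. On these normals $h_2(w)=\max\{\ord_wf_1,\ord_wf_2\}$ takes the values $4$ and $5$. Hence
\[
c_0(I)=\langle\Gamma_2\mid\Gamma_1\rangle=4+5=9,\qquad c_1(I)=\langle\Gamma_1\mid\Delta\rangle-\langle\Delta\mid\Gamma_1\rangle=3-2=1.
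\]
The monomial ideal with the same Newton polyhedron has $c_0=3+5=8$.
\end{example}

\section{A corrected form of Achilles-Manaresi's conjecture}\label{s:AM}

In this section $S=\ZZ_{\gs0}^d$, and $I\subsetneq R$ is a nonzero monomial ideal with Newton polyhedron $\Gamma$. Let $\fe_1,\ldots,\fe_d$ be the standard basis. For $M\subseteq\{1,\ldots,d\}$, let $\RR^M$ be the span of the $\fe_j$ with $j\in M$, and let $\pr_M$ be the projection that forgets these coordinates. For a bounded face $G$ of $\Gamma$ of dimension $k=d-1-|M|$, set
\[
\nu(G,M)=(k+1)!\,\Vol_{k+1}\bigl(\conv(0,\pr_MG)\bigr).
\]

An index $j$ is an \emph{unbounded direction} of a facet $F$ if $F+\fe_j\subseteq F$. Let $\mathscr F(k)$ be the set of facets that have a bounded $k$-dimensional face and at least $d-k-1$ unbounded directions. Achilles and Manaresi \cite[Conjecture 1]{AM22} predicted that $c_{d-k-1}(I)$ equals
\[
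\operatorname{AM}_k(I)=\sum_{F\in\mathscr F(k)}\ \min_{(G,M)}\nu(G,M).
\]
Here $G$ runs over the bounded $k$-dimensional faces of $F$, and $M$ over the sets of $d-k-1$ unbounded directions of $F$ with $\dim\pr_MG=k$. The prediction is correct for $k=0$ and $k=d-1$ \cite{AM22,JM}, but fails for $d=3$ and $k=1$ \cite[Theorem 5.2]{DMS}.

We select the pairs $(G,M)$ that do contribute by means of a generic vector, as in the construction of mixed subdivisions \cite{HS}. Cells with unbounded coordinate directions also occur in \cite{Al}. Let
\[
b=(1+\varepsilon,1+\varepsilon^2,\ldots,1+\varepsilon^d)
\]
with $\varepsilon>0$ small. For a face $G$, let $\mathcal N(G)=\{w\in\RR^d_{\gs0}\mid G\subseteq\Gamma^w\}$ be its normal cone.

\begin{definition}
A pair $(G,M)$ is \emph{admissible} if some $w\in\mathcal N(G)$ satisfies $w_j\gs b_j$ for all $j$, with equality for $j\in M$. Its \emph{cell} is $G+\RR^M_{\gs0}$.
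\end{definition}

The face $G$ of an admissible pair is bounded. Admissibility means that $b$ lies in the closed polyhedral cone $\mathcal N(G)-\sum_{j\notin M}\RR_{\gs0}\fe_j$. A nonzero linear form evaluated at $b$ is a nonzero polynomial in $\varepsilon$. So for small $\varepsilon$ the condition does not depend on $\varepsilon$, and it forces this cone to be full-dimensional and to contain $(1,\ldots,1)$. Every admissible pair therefore has the following properties.
\begin{enumerate}
\item[(a)] No nonzero vector of $\RR^M$ is parallel to $G$, so the cell is isomorphic to $G\times\RR^M_{\gs0}$.
\item[(b)] Some $w\in\mathcal N(G)$ satisfies $w_j\gs1$ for all $j$, with equality for $j\in M$.
\end{enumerate}

\begin{lemma}\label{l:cells}
The cells of the admissible pairs form a polyhedral subdivision of $\Gamma$, and every bounded face of $\Gamma$ is a cell.
\end{lemma}

\begin{proof}
For $p\in\Gamma$, consider the polytope $\Gamma\cap(p-\RR^d_{\gs0})$. Its edge directions belong to a finite set independent of $p$, and $b$ is orthogonal to none of them. So $b$ attains its minimum on this polytope at a unique point.

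Let $q$ be a point of the polytope, let $G$ be the smallest face of $\Gamma$ containing $q$, and let $M$ be the support of $p-q$. By linear programming duality, $q$ is the minimizer if and only if $b\in\mathcal N(G)-\sum_{j\notin M}\RR_{\gs0}\fe_j$, that is, if and only if $(G,M)$ is admissible. Hence $p$ lies in the relative interior of exactly one cell.

Admissibility passes to faces of $G$ and to subsets of $M$, so by (a) every face of a cell is a cell. This proves the first statement. If $G$ is bounded, then $\mathcal N(G)$ contains a vector with positive entries, and a large multiple of it shows that $(G,\emptyset)$ is admissible.
\end{proof}

In particular, each facet of $\Gamma$ is subdivided by the cells it contains.

\begin{theorem}\label{thm:positive}
For $0\ls i\ls d-1$ we have
\[
c_i(I)=\sum_{(G,M)}\nu(G,M),
\]
where the sum runs over the admissible pairs with $|M|=i$ and $\dim G=d-1-i$ whose cell lies in a facet of $\Gamma$.
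\end{theorem}

\begin{proof}
If the cell lies in a coordinate hyperplane $\{x_j=0\}$, then $j\notin M$ and $\nu(G,M)=0$. We may thus restrict to the $(d-1)$-dimensional cells lying in the other facets. Each such facet is $F=\Gamma^{w_F}$ for some $w_F\in\RR^d_{\gs0}$ with $h_\Gamma(w_F)=1$. A ray from $0$ through the open orthant meets the union of these facets in exactly one point. So, by Lemma~\ref{l:cells}, the cones $K_{G,M}=\RR_{\gs0}G+\RR^M_{\gs0}$ cover $\RR^d_{\gs0}$ and have disjoint interiors.

Let $\Gamma_{(N)}=\conv(\Gamma\cup N\Delta)$ be the Newton polyhedron of $I+\fm^N$. Fix a cell $G+\RR^M_{\gs0}\subseteq F$, take $w$ as in (b), and for $N\gs h_\Gamma(w)$ put
\[
w'=\frac1N\,w+\Bigl(1-\frac{h_\Gamma(w)}N\Bigr)w_F.
\]
Then $w'\gs1$ on $\Gamma$, with equality on $G$. Moreover $w'_j\gs1/N$ for all $j$, with equality for $j\in M$, because $w_F$ vanishes on $\RR^M$. Thus $w'\gs1$ on $\Gamma_{(N)}$, with equality on the polytope
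\[
\Pi=\conv\bigl(G\cup\{N\fe_j\mid j\in M\}\bigr)\subseteq\Gamma_{(N)}.
\]
Since $K_{G,M}$ is the cone over $\Pi$, it follows that $K_{G,M}\setminus\Gamma_{(N)}=\conv(0,\Pi)\setminus\Pi$. Triangulating $G$ and expanding determinants along the columns $N\fe_j$ gives
\[
d!\,\Vol_d\bigl(\conv(0,\Pi)\bigr)=N^{|M|}\nu(G,M).
\]
By Teissier's formula \cite{Te}, for $N\gg0$ we obtain
\[
e(I+\fm^N)=d!\,\Vol_d\bigl(\RR^d_{\gs0}\setminus\Gamma_{(N)}\bigr)=\sum_{(G,M)}\nu(G,M)N^{|M|}.
\]
Comparing coefficients with Theorem~\ref{thm:trunc} finishes the proof.
\end{proof}

\begin{remark}
Grouping the terms by facets recovers \cite[Theorem 4.11]{DMS}. This is clear for bounded facets. Let $F$ be unbounded and not in a coordinate hyperplane. By \cite[Lemma 3.5]{DMS}, its summand in that theorem is $(d-i)!\,i!$ times the coefficient of $u^{d-i}v^i$ in the volume of
\[
\bigcup_{0<t\ls u}tF\setminus(tF+v\Delta_F^{\gs}),
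\]
where $\Delta_F^{\gs}$ consists of the $y$ in the recession cone of $F$ with $|y|\gs1$. For a cell $G+\RR^M_{\gs0}$ of $F$, property (b) shows that a point $tq+y$, with $q\in G$, $y\in\RR^M_{\gs0}$, and $0<t\ls u$, lies in this set exactly when $|y|<v$. So a maximal cell with $|M|=i$ contributes the volume $\nu(G,M)\,u^{d-i}v^i/((d-i)!\,i!)$.
\end{remark}

\begin{theorem}\label{thm:AM}
Let $I$ be a nonzero proper monomial ideal.
\begin{enumerate}
\item We have $c_{d-k-1}(I)\gs\operatorname{AM}_k(I)$ for every $0\ls k\ls d-1$.
\item If $d\gs2$, then
\[
c_1(I)=\sum_{F\in\mathscr F(d-2)}\ \sum_G\ \min_j\nu(G,\{j\}),
\]
where $G$ runs over the bounded $(d-2)$-dimensional faces of $F$, and $j$ over the unbounded directions of $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): By Theorem~\ref{thm:positive} and (a), it suffices to show that each $F\in\mathscr F(k)$ has a maximal cell with $|M|=d-k-1$. The recession cone of $F$ is the union of the recession cones of its cells. Hence for some maximal cell $M$ consists of all the unbounded directions of $F$, and so $|M|\gs d-k-1$. On the other hand, a bounded $k$-dimensional face of $F$ is a cell by Lemma~\ref{l:cells}, and a maximal cell of $F$ containing it has $|M|\ls d-k-1$.

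As $F$ is convex, these two cells are joined by a chain of maximal cells in which consecutive ones share a face of codimension one. By (a), the recession cone of such a face has dimension $|M|$ or $|M|-1$. So $|M|$ changes by at most one at each step, and it takes the value $d-k-1$.

(2): The cell $G$ lies in the boundary of $F$ and has codimension one in it, so it belongs to exactly one maximal cell of $F$. Since $F$ is unbounded, that cell is $G+\RR_{\gs0}\fe_j$ for some $j$. All the cells in Theorem~\ref{thm:positive} with $i=1$ arise in this way.

Take $w$ as in (b) for $(G,\{j\})$, and let $l$ be any unbounded direction of $F$. The vector $\fe_l-w_l\fe_j$ is parallel to $F$ and orthogonal to $w$, hence parallel to $G$. Since $\nu(G,\{l\})=d!\,\Vol_d(\conv(0,G,\fe_l))$, we get $\nu(G,\{l\})=w_l\,\nu(G,\{j\})\gs\nu(G,\{j\})$. So $j$ attains the minimum.
\end{proof}

Thus, in dimension three, the conjecture becomes true once the minimum over $G$ for $k=1$ is replaced by a sum.

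\begin{example}
The counterexample of \cite{DMS} is $I=(x_1^2x_3,x_2^2x_3,x_1x_2)$. Its bounded edges $G_1$ and $G_2$ join $(1,1,0)$ to $(2,0,1)$ and to $(0,2,1)$, respectively. The pairs contributing to $c_1(I)$ are $(G_1,\{1\})$, $(G_2,\{2\})$, $(G_1,\{3\})$, and $(G_2,\{3\})$. They give $c_1(I)=1+1+2+2=6$. The last two cells lie in the same facet, which is why $\operatorname{AM}_1(I)=4$.
\end{example}

\section{The multiplicity sequence of Jacobian ideals}

Let $R=\CC[x_1,\ldots,x_d]_{(x_1,\ldots,x_d)}$, let $0\ne f\in\fm^2$ be a polynomial, and let $J(f)=(\partial_1f,\ldots,\partial_df)$. Recall that $f$ is \emph{Newton non-degenerate} if $\ini_wf$ has no critical point in $\TT$ for any $w\in\RR^d_{>0}$. We do not assume that $f$ has an isolated singularity.

For $B\subseteq\{1,\ldots,d\}$, let $(R_B,\fm_B)$ be the localized polynomial ring in the variables indexed by $B$. Let $I_B\subseteq R_B$ be generated by the monomials of $f$ that involve only these variables. Set $p_B(z)=\sum_ic_i(I_B)z^i$ if $I_B\ne0$, and $p_B(z)=z^{|B|}$ otherwise. Theorem~\ref{thm:positive} computes these polynomials from the Newton polyhedron of $f$.

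\begin{theorem}\label{thm:jac}
If $f$ is Newton non-degenerate, then
\[
\sum_{i=0}^dc_i(J(f))\,z^i=\sum_{B\subseteq\{1,\ldots,d\}}(-1)^{d-|B|}\,p_B(z+1).
\]
\end{theorem}

\begin{proof}
Let $g$ be a general form of degree $N>\deg f$. An initial form of $f+g$ is either an initial form of $f$, or it contains a monomial with a general coefficient. In the second case it defines a smooth subscheme of $\TT$ by Bertini's theorem, so by Euler's relation it has no critical point in $\TT$. Thus $f+g$ is Newton non-degenerate, and its Newton polyhedron $\Gamma'$ meets every coordinate axis. By Kouchnirenko's theorem \cite[Th\'eor\`eme I]{Ko}, its Milnor number is
\[
\mu(f+g)=\sum_B(-1)^{d-|B|}\,|B|!\,\Vol_{|B|}\bigl(\RR^B_{\gs0}\setminus\Gamma'\bigr),
\]
where the volume is $1$ for $B=\emptyset$. For $B\neq\emptyset$, the set $\Gamma'\cap\RR^B$ is the Newton polyhedron of $I_B+\fm_B^N$. By Teissier's formula and Theorem~\ref{thm:trunc}, the right side equals $\sum_B(-1)^{d-|B|}p_B(N)$ for $N\gg0$.

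We claim that $J(f+g)$ is a reduction of $K=J(f)+\fm^{N-1}$. It suffices to show that the elements $\partial_jf+\partial_jg$ have no common zero on the $(d-1)$-dimensional scheme $\Phi=\Proj\bigoplus_nK^n/\fm K^n$. A closed point of $\Phi$ is represented by a nonzero linear form $\theta$ on $K/\fm K$. The restriction of $\theta$ to the forms of degree $N-1$ satisfies the Veronese relations, so it is evaluation at some $p\in\CC^d$. The equations to be avoided are then
\[
\theta(\partial_jf)+\partial_jg(p)=0\qquad(1\ls j\ls d).
\]
If $p=0$, no $g$ satisfies them, since $\theta\ne0$. If $p\ne0$, they are $d$ independent affine conditions on $g$, because $g\mapsto\nabla g(p)$ is surjective. As $\dim\Phi<d$, a general $g$ satisfies them at no point of $\Phi$, which proves the claim.

Since $J(f+g)$ is a parameter ideal of a regular local ring, we get $\mu(f+g)=e(J(f+g))=e(K)$. By Theorem~\ref{thm:trunc}, this equals $\sum_ic_i(J(f))(N-1)^i$ for $N\gg0$. The two polynomials in the statement therefore agree at $z=N-1$ for all large $N$.
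\end{proof}

\begin{example}
For the Whitney umbrella $f=x_1^2-x_2^2x_3$, grouping the sets $B$ by size gives
\[
\sum_B(-1)^{3-|B|}p_B(N)=6N-(2N+2N+3N)+(2+N+N)-1=N+1.
\]
Hence $c_1(J(f))=1$ and $c_0(J(f))=2$.
\end{example}

\end{document}
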